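# A short proof of Kühn's theorem on martingale problems and Feller processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn proved that the solution of a well-posed martingale problem for a Lévy-type operator $A:C_c^\infty(\mathbb R^d)\to C_\infty(\mathbb R^d)$ is a conservative Feller process if the symbol satisfies a linear growth condition. We give a short, self-contained proof of the full theorem. It rests on one estimate: for the usual cut-off functions $\chi_r$, the functions $A\chi_r$ are uniformly bounded on the whole space and tend to zero pointwise. Hence a solution can neither reach infinity nor leave it, and the Feller property follows by compactness.

## 1. The theorem

Let $C_\infty$ be the space of real continuous functions on $\mathbb R^d$ vanishing at infinity, with supremum norm $\|\cdot\|$, and write $C_c^\infty=C_c^\infty(\mathbb R^d)$. For each $x\in\mathbb R^d$ let $(b(x),Q(x),\nu(x,dy))$ be a Lévy triplet. The associated continuous negative definite symbol, with $q(\cdot,0)=0$, is

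$$q(x,\xi)=-ib(x)\cdot\xi+\tfrac12\xi\cdot Q(x)\xi+\int\big(1-e^{iy\cdot\xi}+iy\cdot\xi\,\mathbf 1_{|y|<1}\big)\,\nu(x,dy).$$

With $\hat f(\xi)=(2\pi)^{-d}\int e^{-ix\cdot\xi}f(x)\,dx$, the operator with symbol $q$ acts on $f\in C_c^\infty$ by

$$Af(x)=-\int e^{ix\cdot\xi}q(x,\xi)\hat f(\xi)\,d\xi. \tag{1}$$

Equivalently, by Fourier inversion,

$$Af(x)=b(x)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(Q(x)\nabla^2f(x)\big)+\int\big(f(x+y)-f(x)-y\cdot\nabla f(x)\mathbf 1_{|y|<1}\big)\,\nu(x,dy). \tag{2}$$

We assume throughout that $A(C_c^\infty)\subseteq C_\infty$.

Let $E=\mathbb R^d\cup\{\Delta\}$ be the one-point compactification, and put $|\Delta|=\infty$. We identify $C_\infty$ with $\{g\in C(E):g(\Delta)=0\}$. Thus $f$ and $Af$ are continuous on $E$ and vanish at $\Delta$. Let $X$ be the canonical process on the Skorokhod space $\Omega=D([0,\infty),E)$, with natural filtration $(\mathcal F_t)$. A *solution* is a probability measure on $\Omega$ under which

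$$M^f_t=f(X_t)-f(X_0)-\int_0^tAf(X_s)\,ds$$

is a martingale for every $f\in C_c^\infty$.

The martingale problem is *well-posed* if every probability measure on $\mathbb R^d$ is the initial law of exactly one solution. Nothing is assumed about solutions starting at $\Delta$. One often requires in addition that paths lie in $D([0,\infty),\mathbb R^d)$, or that they are absorbed at $\Delta$. Lemma 2(b), which does not use well-posedness, shows that these conventions all agree under condition (G) below.

**Theorem** (Kühn [7, Theorem 1.1]). *Suppose that $A(C_c^\infty)\subseteq C_\infty$, that the martingale problem is well-posed, and that*

$$\limsup_{|x|\to\infty}\ \sup_{|\xi|\le1/|x|}|q(x,\xi)|<\infty. \tag{G}$$

*Then the solutions $\mathbb P^x$ starting at $x\in\mathbb R^d$ form a conservative rich Feller process with symbol $q$. That is, they form a Markov family with paths in $D([0,\infty),\mathbb R^d)$, the operators $T_tf(x)=\mathbb E^xf(X_t)$ form a strongly continuous semigroup on $C_\infty$, and its generator extends $(A,C_c^\infty)$.*

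## 2. Previous work and what is new

Van Casteren [10] claimed that well-posedness implies the Feller property without any growth condition. This is correct on compact spaces but false on $\mathbb R^d$; see [5, §4.1], [7] and Remark 1.

The only proof of the theorem that I know of is Kühn's. It has four stages.

1. Condition (G) is translated into three growth conditions on $(b,Q,\nu)$.
2. The large jumps are removed. Solutions for the truncated operator are constructed and controlled by two Lyapunov–Gronwall estimates.
3. The large jumps are restored by interlacing along a thinned Poisson process.
4. Two inductions on the number of jumps give compact containment and decay at infinity. Continuity of $T_tf$ then follows from a quoted theorem.

Two general criteria are also known. Gradinaru and Haugomat [5, §4] characterise Feller families by well-posedness on the one-point compactification. Criens [3] gives Lyapunov criteria for $T_tf$ to vanish at infinity. Each leaves the main step of the theorem to be done: the first needs uniqueness of the solution starting at $\Delta$, and the second needs a Lyapunov function for the untruncated operator (see Remark 2).

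**What is new** is the observation that (G) bounds $A\chi_r(x)$ uniformly in $r$ and in *all* $x$, including $|x|\gg r$, and that this bound alone excludes entrance from infinity (Lemmas 1 and 2(a)). This replaces all four stages above. There is no splitting of jumps, auxiliary process, Lyapunov function, Gronwall inequality or induction. Continuity of $T_tf$ and its decay at infinity are proved in a single step.

The remaining ideas are known, and I include their proofs. Fourier estimates for cut-off functions are standard; see Schilling [9, Lemma 11.9]. Proving non-explosion by bounded pointwise approximation goes back at least to Ethier and Kurtz [4, Theorem 4.3.8]; for Lévy-type operators compare [8, Corollary 3.2]. Deducing continuity and the Markov property from uniqueness is the method of Stroock and Varadhan (see [4, Chapter 4]). Its use on $E$ follows [10] and [5].

**Tools.** Besides optional stopping and basic measure theory, we use three textbook facts. None of them concerns martingale problems or condition (G).

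- **(F1)** If $\psi$ is continuous negative definite, then $\sqrt{|\psi|}$ is subadditive. In particular, $|\psi(k\xi)|\le k^2|\psi(\xi)|$ for $k\in\mathbb N$ [2, Proposition 2.17].

- **(F2)** *Aldous' criterion* ([1]; [6, Theorems 16.10 and 16.11]). Let $\rho$ metrise the compact space $E$. A sequence of laws $\mathbb P_n$ on $\Omega$ is weakly relatively compact if $\rho(X_{\tau_n},X_{\tau_n+\delta_n})\to0$ in $\mathbb P_n$-probability for all uniformly bounded stopping times $\tau_n$ and all positive constants $\delta_n\to0$.

- **(F3)** The space $\Omega$ is Polish, and its Borel $\sigma$-algebra is generated by $X$. The maps $X_0$ and $\int_0^tg(X_s)\,ds$, for $g\in C(E)$, are continuous on $\Omega$. For any law $\mathbb P$ on $\Omega$ and all but countably many $t$, the map $X_t:\Omega\to E$ is continuous at $\mathbb P$-almost every path [4, §§3.5 and 3.7].

Stopping times refer to $(\mathcal F_{t+})$. Right-continuous martingales remain martingales for this filtration.

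## 3. Proof

### The cut-off estimate

Fix a radial, radially nonincreasing $\chi\in C_c^\infty$ with $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. Put $\chi_r(x)=\chi(x/r)$, so that $\chi_r\uparrow1$ on $\mathbb R^d$ as $r\uparrow\infty$. By (G) there are $c,r_0>0$ such that

$$|q(x,\xi)|\le c\qquad\text{whenever } |x|\ge r_0 \text{ and } |\xi|\le1/|x|. \tag{3}$$

**Lemma 1.** *We have $\sup_{r\ge r_0}\|A\chi_r\|<\infty$, and $A\chi_r\to0$ pointwise on $E$ as $r\to\infty$.*

*Proof.* Since $A\chi_r(\Delta)=0$, we may fix $x\in\mathbb R^d$. If $r\le|x|/2$ or $r\ge|x|$, the derivatives of $\chi_r$ vanish at $x$, so (2) gives

$$|A\chi_r(x)|=\begin{cases}\displaystyle\int\chi_r(x+y)\,\nu(x,dy),& r\le|x|/2,\\[2mm] \displaystyle\int\big(1-\chi_r(x+y)\big)\,\nu(x,dy),& r\ge|x|.\end{cases}$$

The first expression increases with $r$. The second decreases with $r$, and tends to $0$ by dominated convergence. This proves the pointwise convergence. It also gives $|A\chi_r(x)|\le\|A\chi_{r_0}\|<\infty$ whenever $|x|\le r_0\le r$.

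Now let $|x|>r_0$. By the same monotonicity, it suffices to bound $|A\chi_r(x)|$ for $|x|/2\le r\le|x|$. Given $\eta\in\mathbb R^d$, put $k=\lfloor2|\eta|\rfloor+1$. Then $|\eta/(kr)|\le1/|x|$, so (F1) and (3) give

$$|q(x,\eta/r)|\le ck^2\le c(1+2|\eta|)^2.$$

Since $\widehat{\chi_r}(\xi)=r^d\hat\chi(r\xi)$, formula (1) yields

$$|A\chi_r(x)|\le\int|q(x,\eta/r)|\,|\hat\chi(\eta)|\,d\eta\le c\int(1+2|\eta|)^2|\hat\chi(\eta)|\,d\eta.$$

The last integral is finite and does not depend on $x$ or $r$. ∎

### Infinity can be neither left nor reached

**Lemma 2.** *Let $\mathbb P$ be any solution.*

*(a) If $X_0=\Delta$ a.s., then a.s. $X_t=\Delta$ for all $t$.*

*(b) If $X_0\in\mathbb R^d$ a.s., then a.s. $X\in D([0,\infty),\mathbb R^d)$.*

*Proof.* Fix $t$. For every stopping time $\tau\le t$, optional stopping gives

$$\big|\mathbb E\chi_r(X_\tau)-\mathbb E\chi_r(X_0)\big|\le\varepsilon_r:=\mathbb E\int_0^t|A\chi_r(X_s)|\,ds. \tag{4}$$

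By Lemma 1 and dominated convergence, $\varepsilon_r\to0$ as $r\to\infty$.

(a) Here $\chi_r(X_0)=0$. Taking $\tau=t$ in (4), we get $\mathbb P(X_t\in\mathbb R^d)=\lim_r\mathbb E\chi_r(X_t)=0$. Apply this to all rational $t$ and use right-continuity.

(b) Let $\tau_r=\inf\{s:|X_s|>2r\}$. By right-continuity, $\chi_r(X_{\tau_r})=0$ on $\{\tau_r\le t\}$. Hence (4) gives

$$\mathbb P(\tau_r>t)\ge\mathbb E\chi_r(X_{t\wedge\tau_r})\ge\mathbb E\chi_r(X_0)-\varepsilon_r\longrightarrow1.$$

So $\sup_{s\le t}|X_s|<\infty$ a.s. for every $t$. Thus a.s. all values and all left limits of $X$ lie in $\mathbb R^d$. ∎

### Compactness

The next lemma is standard and does not use (G).

**Lemma 3.** *Every sequence of solutions has a subsequence converging weakly to a solution.*

*Proof.* Let $f\in C_c^\infty$, let $\tau$ be a bounded stopping time, and let $\delta>0$. Use the identity $(v-u)^2=v^2-u^2-2u(v-u)$ and optional stopping for $M^{f^2}$ and $M^f$. For every solution this gives

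$$\mathbb E\big(f(X_{\tau+\delta})-f(X_\tau)\big)^2=\mathbb E\int_\tau^{\tau+\delta}\big(A(f^2)(X_s)-2f(X_\tau)Af(X_s)\big)\,ds\le C_f\,\delta,$$

where $C_f=\|A(f^2)\|+2\|f\|\,\|Af\|$. Choose $f_1,f_2,\ldots\in C_c^\infty$ separating the points of $E$, multiplied by small positive constants so that $\|f_k\|^2+C_{f_k}\le2^{-k}$. Then

$$\rho(x,y)=\Big(\sum_k\big(f_k(x)-f_k(y)\big)^2\Big)^{1/2}$$

metrises the compact space $E$, and $\mathbb E\rho(X_\tau,X_{\tau+\delta})^2\le\delta$ for every solution. By (F2), any sequence of solutions has a subsequence converging to some law $\mathbb P$.

Every solution satisfies

$$\mathbb E\big[(M^f_t-M^f_s)\,h(X_{s_1},\dots,X_{s_m})\big]=0$$

for $f\in C_c^\infty$, $h\in C(E^m)$ and $s_1\le\dots\le s_m\le s<t$. By (F3), this identity passes to $\mathbb P$ when the times avoid a countable set. By right-continuity it then holds under $\mathbb P$ for all such times. So $\mathbb P$ is a solution. ∎

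### Proof of the theorem

*Continuity on $E$.* The constant path $\Delta$ defines a solution $\mathbb P^\Delta$. By Lemma 2(a) and well-posedness, $\mathbb P^x$ is the only solution starting at $x$ for every $x\in E$, **including $x=\Delta$**. Let $x_n\to x$ in $E$. By Lemma 3, every subsequence of $(\mathbb P^{x_n})$ has a further subsequence converging to a solution. That solution starts at $x$ by (F3), so it is $\mathbb P^x$. Hence $x\mapsto\mathbb P^x$ is weakly continuous on $E$. In particular, $x\mapsto\mathbb P^x(B)$ is measurable for every Borel set $B\subseteq\Omega$.

*Conservativeness and the Markov property.* Conservativeness is Lemma 2(b). Let $x\in\mathbb R^d$ and $F\in\mathcal F_s$ with $\mathbb P^x(F)>0$. Let $\mu$ be the law of $X_s$ under $\mathbb P^x(\cdot\mid F)$; it is carried by $\mathbb R^d$. Both $\int\mathbb P^y\,\mu(dy)$ and the law of $(X_{s+t})_{t\ge0}$ under $\mathbb P^x(\cdot\mid F)$ are solutions with initial law $\mu$. They therefore coincide, so

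$$\mathbb E^x[f(X_{s+t})\mathbf 1_F]=\mathbb E^x[T_tf(X_s)\mathbf 1_F]$$

for bounded Borel $f$. This is the Markov property, and it gives $T_{s+t}=T_sT_t$.

*The Feller property.* For $f\in C_c^\infty$ and $x\in E$,

$$T_tf(x)=f(x)+\mathbb E^x\int_0^tAf(X_s)\,ds. \tag{5}$$

By (F3), the time integral is a bounded continuous function on $\Omega$. So $T_tf$ is continuous on $E$. It vanishes at $\Delta$, and therefore $T_tf\in C_\infty$. Also, (5) gives $\|T_tf-f\|\le t\|Af\|$. Since the $T_t$ are contractions and $C_c^\infty$ is dense in $C_\infty$, we obtain $T_tC_\infty\subseteq C_\infty$, and $\|T_tg-g\|\to0$ as $t\downarrow0$ for every $g\in C_\infty$.

*The generator.* For $f\in C_c^\infty$ we have $Af\in C_\infty$. By (5) and Fubini's theorem,

$$\Big\|\frac{T_tf-f}{t}-Af\Big\|\le\sup_{s\le t}\|T_sAf-Af\|\longrightarrow0\qquad(t\downarrow0).$$

So the generator extends $(A,C_c^\infty)$. ∎

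## 4. Remarks

These remarks are not needed for the proof.

**Remark 1 (the role of (G)).** Take $d=1$ and $Af(x)=-x^3f'(x)$, which violates (G). The solution starting at $x\in\mathbb R$ is the flow $x/\sqrt{1+2tx^2}$. For $t>0$ we get $T_tf(x)\to f((2t)^{-1/2})$ as $x\to+\infty$, so the process is not Feller. Lemma 3 still holds. What fails is Lemma 2(a): the path $t\mapsto(2t)^{-1/2}$ is a second solution starting at $\Delta$. This is the obstruction that Lemma 1 removes.

**Remark 2 (why cut-offs help).** Take $d=1$ and $Af(x)=f(\sqrt{|x|})-f(x)$. This bounded jump operator has $|q|\le2$ and satisfies all hypotheses of the theorem. For the Lyapunov function $u(x)=(1+x^2)^{-1}$ used in [7],

$$\frac{Au(x)}{u(x)}=\frac{1+x^2}{1+|x|}-1\longrightarrow\infty\qquad(|x|\to\infty).$$

So the inequality $Au\le Cu$ fails for the full operator, and an argument based on $u$ has to treat large jumps separately. In Lemma 1 such jumps are handled by the monotonicity of $r\mapsto\chi_r$.

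**Remark 3 (general state spaces).** The symbol enters only through Lemma 1, so the proof also gives the following statement.

*Let $S$ be a locally compact, second countable Hausdorff space, let $\mathcal D$ be a dense subalgebra of $C_\infty(S)$, and let $A:\mathcal D\to C_\infty(S)$ be linear. Suppose there are compactly supported $\chi_n\in\mathcal D$ with $0\le\chi_n\le1$ and $\sup_n\|A\chi_n\|<\infty$, such that $\chi_n\to1$ and $A\chi_n\to0$ pointwise on $S$. If the $(A,\mathcal D)$-martingale problem is well-posed, then its solution is a conservative Feller process whose generator extends $A$.*

Indeed, replace $\mathbb R^d$ by $S$ and $C_c^\infty$ by $\mathcal D$, and in Lemma 2(b) stop at the first exit from $\operatorname{supp}\chi_n$. Everything else after Lemma 1 is unchanged.
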